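\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{case}{Case}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}

\title{The extremal graphs for induced pentagons from a single inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lidick\'y, Mattes and Pfender determined, for every $n$, the $n$-vertex graphs with the most induced $5$-cycles. Their proof combines a flag algebra inequality with several computer searches. We replace all of the searches by counting arguments that can be checked by hand. The proof is self-contained for $n\le 10$, where the M\"obius ladder appears, and for the classification of fractalizers on five vertices. For $n\ge 11$ it still quotes their flag algebra inequality, so it simplifies their proof but is not independent of it.

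\noindent\textit{Keywords: inducibility, 5-cycle, fractalizer, double counting}\\
\textit{Mathematics Subject Classification: 05C35, 05C38}
\end{abstract}

\section{Introduction}

The \emph{inducibility} of a graph $H$ is the limit, as $n\to\infty$, of the largest density of induced copies of $H$ in an $n$-vertex graph. A \emph{blow-up} of $H$ is obtained by substituting a non-empty graph, called a \emph{part}, for each vertex of $H$. It is \emph{balanced} if the orders of the parts differ by at most one, and an \emph{iterated} balanced blow-up if the parts are again iterated balanced blow-ups. Graphs with fewer vertices than $H$ count as such by convention.

Pippenger and Golumbic~\cite{PG} conjectured that iterated balanced blow-ups attain the inducibility of every cycle of length at least five. Balogh, Hu, Lidick\'y and Pfender~\cite{BHLP} confirmed this for $C_5$, whose inducibility is $1/26$, using Razborov's flag algebras~\cite{Raz}. An elementary bound of Kr\'al', Norin and Volec~\cite{KNV} for all cycles gives $0.0768$ in this case. Xu~\cite{Xu} recently solved the version with a prescribed number of edges, also with a computer certificate.

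Following Fox, Huang and Lee~\cite{FHL}, call $H$ a \emph{fractalizer} if, for every $n$, each $n$-vertex graph with the most induced copies of $H$ is an iterated balanced blow-up of $H$. Almost all graphs are fractalizers~\cite{FHL}, and Kiem and Wei~\cite{KW} have given explicit examples. The $5$-cycle is not one. As Michael noticed (see~\cite{LMP}), the M\"obius ladder, an $8$-cycle with its four long diagonals, ties with the blow-ups on eight vertices. Lidick\'y, Mattes and Pfender proved that this is the only obstruction.

\begin{thm}[\cite{LMP}]\label{main}
If $n\ne 8$, every $n$-vertex graph with the maximum number of induced $5$-cycles is a balanced blow-up of $C_5$. If $n=8$, the extremal graphs are the balanced blow-ups of $C_5$, the M\"obius ladder and its complement. The only fractalizers on five vertices are $K_5$ and $\overline{K}_5$.
\end{thm}

The proof in~\cite{LMP}, the only one we know, starts from a flag algebra inequality. It then uses a computer to enumerate the graphs on at most eight vertices, to test all part sizes for $n\le1000$, to search through $23$ remaining size vectors, to bound two nonlinear programs on adaptive grids, and to check that the parts are balanced. We remove all of these later computations.

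\textbf{We fall short of an independent proof.} We have not been able to prove the flag algebra inequality by hand. It is a substantial, computer-generated part of~\cite{LMP}. We quote it as Theorem~\ref{flag} and use it once, for $n\ge11$. Everything else is proved below. Without it, we obtain Theorem~\ref{main} for $n\le10$, the statement about fractalizers, and the upper bound $0.048$ on the inducibility of $C_5$.

The main new step is the double count in Lemma~\ref{choice}. A wrongly placed edge, as seen from one $5$-cycle, becomes a wrongly placed vertex as seen from a neighbouring $5$-cycle. The quoted inequality penalizes such vertices much more heavily. This leaves at most two wrong edges in the smallest cases, where~\cite{LMP} has to allow six.

Several other ingredients are borrowed. Funky edges, and the comparison of a vertex with a corrected copy, come from~\cite{BHLP,LMP}. Applying an asymptotic inequality to a blow-up of a small graph is an idea from~\cite{LP,LMP}. Lemmas~\ref{funky} and~\ref{move} are simplified forms of counts in~\cite{LMP}. The sampling weights in Lemma~\ref{weights} follow~\cite{KNV,GK} and are close to Gy\H{o}ri's argument~\cite{Gy} for triangle-free graphs. What we add there is averaging over the symmetries of $C_5$ that exchange edges with non-edges.

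\section{Proof of Theorem~\ref{main}}

We regard a graph as a complete graph whose edges are red (present) or blue (absent). A \emph{pentagon} is a set of five vertices inducing $C_5$; exchanging the colours preserves pentagons. Let $N(G)$ be the number of pentagons in $G$, and let $\ex(n)$ be its maximum over $n$-vertex graphs. Put $k=n/5$, which need not be an integer. Let $p(n)$ be the product of five integers that sum to $n$ and are as equal as possible, so that $\ex(n)\ge p(n)$.

A \emph{module} is a vertex set to which each outside vertex is joined in a single colour. We use two simple facts.
\begin{itemize}
\item[(A)] The graphs $P_4$, $P_5$, $\overline{P}_5$ and $C_5$ have only trivial modules. So an induced copy of one of them in a blow-up lies inside one part or has at most one vertex in each part.
\item[(B)] Let $u,v$ be vertices of a pentagon. Of the other three vertices, one is red to $u$ and blue to $v$, one is blue to $u$ and red to $v$, and one is joined to both in the colour opposite to that of $uv$. Hence two vertices lie in at most $(n/3)^3$ common pentagons, and three vertices in at most $n^2/4$.
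\end{itemize}

Let $P=\{p_0,\dots,p_4\}$ be a pentagon with red edges $p_ip_{i+1}$, indices modulo $5$. An \emph{$i$-error} of a vertex $v\notin P$ is an index $l\ne i$ such that $vp_l$ and $p_ip_l$ have different colours. The \emph{class} $X_i=X_i(P)$ consists of $p_i$ and the vertices with no $i$-error. Equivalently, it is the set of vertices that complete $P-p_i$ to a pentagon. By (B),
\begin{equation}\label{gap}
\text{a vertex with at most one $i$-error lies in no class $X_j$ with $j\ne i$.}
\end{equation}
A vertex in no class is a \emph{stray}. Up to relabelling $P$ and exchanging the colours, a vertex $v\notin P$ is of one of four types.
\begin{center}
\begin{tabular}{l|cccc}
red neighbours of $v$ in $P$ & $p_1,p_4$ & $p_0$ & $p_0,p_1$ & none\\ \hline
is $v$ a stray? & no & yes & yes & yes\\
indices $i$ for which $v$ has exactly one $i$-error & 0&2&2&0\\
pairs $e\subset P$ joined to $v$ only in the colour opposite to $e$ & 2&3&2&5
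\end{tabular}
\end{center}

The first lemma is proved in Section~\ref{sec:weights}.

\begin{lem}\label{weights}
\emph{(i)} For every $n$ we have $\ex(n)\le \frac{n(n-1)}{20}\left(\frac n5\right)^3$.

\emph{(ii)} A graph with $8$ vertices and at least $8$ pentagons has a pentagon with at most one stray, or a pentagon with exactly two strays, both of the last type in the table.
\end{lem}

Given five disjoint sets indexed by $\mathbb Z_5$, call an edge between the $i$th and the $j$th set \emph{funky} if it is blue and $i-j=\pm1$, or red and $i-j=\pm2$. A \emph{transversal} consists of one vertex from each set. We write $m_1\ge\dots\ge m_5$ for the sizes in decreasing order and $\bar m$ for their mean, and put
\[
I=\tfrac12\sum_i(m_i-\bar m)^2,\qquad h=\sum_i\max(m_i-\bar m,0).
\]
The Cauchy--Schwarz inequality and the bound $\prod(1-t_i)\ge1-\sum t_i$ for $t_i\in[0,1]$ give
\begin{equation}\label{sizes}
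|m_i-\bar m|\le\sqrt{1.6I},\quad h\le\sqrt{2.4I},\quad m_1+m_2\le2\bar m+h,\quad m_3m_4m_5\ge \bar m^2(\bar m-h).
\end{equation}
For a pentagon $P$, these quantities refer to its five classes. We also write $y$ for its number of strays and $F$ for the number of funky edges between its classes. No funky edge meets $P$, so the ends of funky edges lie in classes of size at least two.

Here is the result that we quote. Let $C(G)$ be the density of pentagons in $G$, and let $C^{\bullet\bullet}(G)$ be the density of $7$-sets that induce a balanced blow-up of $C_5$.

\begin{thm}[{\cite[Section 3]{LMP}}]\label{flag}
Every sufficiently large graph $G$ with $C(G)\ge0.03$ satisfies
\[
C^{\bullet\bullet}(G)\ge 8.75407592662244\,C(G)-0.175431374077117 .
\]
\end{thm}

Define $\Delta=k^2\bigl(10.8775\,k^5/p(n)-10.843\bigr)$. For $n\equiv\pm1$ and $n\equiv\pm2\pmod 5$, respectively, $p(n)$ equals
\[
k^5-0.4k^3\pm0.16k^2-0.024k\pm0.00128\quad\text{and}\quad k^5-0.6k^3\pm0.08k^2+0.096k\mp0.02304 .
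\]
So for $n\ge20$ we have $p(n)\ge k^5-0.62k^3$, and therefore
\begin{equation}\label{delta}
\Delta\le 7.02+0.0345k^2\qquad(n\ge20).
\end{equation}
The smaller values are as follows; the last row is explained in Case~\ref{medium}.
\begin{center}
\begin{tabular}{c|ccccccccc}
$n$&11&12&13&14&15&16&17&18&19\\ \hline
$p(n)$&48&72&108&162&243&324&432&576&768\\
$\Delta\le$&4.1&6.9&7.6&5.6&0.4&4.4&7.0&7.5&5.5\\
$\Lambda\ge$&6.6&7.3&7.9&8.2&8.2&7.1&7.7&8.1&8.3
\end{tabular}
\end{center}
In particular, $p(n)>0.9k^5$ and $\Delta<1.4k^2$ for all $n\ge11$.

\begin{lem}\label{choice}
If $G$ has $n\ge11$ vertices and $N(G)\ge p(n)$, then some pentagon satisfies
\begin{equation}\label{key}
y(2.2k+1.8-0.4y)+I+\kappa F\le\Delta,\qquad\text{where }\ \kappa=1+\frac{3.6(k-1)}{m_1+m_2-2}
\end{equation}
and $\kappa F$ is read as $0$ if $F=0$.
\end{lem}

\begin{proof}
Let $g(P)=0.4(n-y)^2-I-F$. This is the number of non-funky edges between different classes of $P$. Replace every vertex of $G$ by an independent set of size $t$. The new graph has $N(G)t^5$ pentagons. One lying over $P$ extends to a balanced blow-up on seven vertices in $(g(P)+o(1))t^2$ ways, and each such blow-up contains four pentagons. As $t\to\infty$, the two densities in Theorem~\ref{flag} therefore tend to $120N(G)/n^5>0.03$ and $1260\sum_Pg(P)/n^7$. Hence the average of $g$ is at least $k^2(20.843-10.8775k^5/N(G))\ge10k^2-\Delta$. Equivalently,
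\begin{equation}\label{avg}
\text{the average of }\ y(4k-0.4y)+I+F\ \text{ over all pentagons is at most }\Delta .
\end{equation}

Now consider a pentagon $P$ and an ordered funky edge $(x,z)$ of $P$, with $x\in X_i$ and $z\in X_j$. Give this configuration the weight $1/(|X_i|-1)$. With respect to the pentagon $P'=P-p_i+x$, the vertex $z$ has exactly one $j$-error, located at $x$. By \eqref{gap}, it is a stray of $P'$.

Conversely, fix $P'$ and a stray $z$. The table of types leaves at most two choices for $j$, and each determines $i$ and $x$. The pentagon $P$ is then recovered by replacing $x$ with one of the $|X_i|-1$ other members of $X_i(P')=X_i(P)$. So the total weight is at most $2\sum_{P}y(P)$.

The two orientations of a funky edge together weigh at least $4/(m_1+m_2-2)$. Thus the average of $4F/(m_1+m_2-2)-2y$ is at most zero. Adding $0.9(k-1)$ times this to \eqref{avg} proves the lemma.
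\end{proof}

The next two lemmas measure the effect of correcting the funky edges and of moving a vertex between parts.

\begin{lem}\label{funky}
Partition $V(G)$ into five non-empty parts, and obtain the blow-up $G'$ by recolouring all $F$ funky edges. Let $M$ be the number of transversals containing a funky edge, and let $L$ be the number of pentagons of $G$ containing a funky edge. Then $N(G')-N(G)=M-L$, and
\[
L\le m_1m_2\,a_1+\tfrac14m_1^2\,a_2+(n-4)\,a_3 .
\]
Here $a_1$, $a_2$ and $a_3$ count the pairs of funky edges that are, respectively, incident and of different colours, incident and of the same colour, and disjoint. Moreover, if every funky edge meets at most $2d$ others, then
\begin{equation}\label{M}
M\ge Fm_3m_4m_5\Bigl(1-\frac d{m_5}-\frac F{2m_5^2}\Bigr)
\quad\text{and}\quad
M\ge Fm_3m_4m_5\Bigl(1-\frac{F-1}{2m_5}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
The identity follows from (A). No pentagon has exactly one funky edge: it would induce $P_5$ or $\overline P_5$ in $G'$, would be a transversal by (A), and so would induce $C_5$. At most $(n-4)a_3$ pentagons have two disjoint funky edges. In every other pentagon $P$ counted by $L$, the funky edges form a star or a triangle.

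Suppose they form a star with centre $v$. By (A), the path $P-v$ lies in one part or meets four parts. In the first case, two edges of the star have the same colour, and by (B) they leave at most $m_1^2/4$ choices for $P$. In the second case, $v$ is joined to $P-v$ as if it belonged to the omitted part, which is not its own. By (B), the star then has edges $vw,vw'$ of different colours. The colours from the remaining two vertices to $w$ and $w'$ are prescribed, and they determine the two parts containing these vertices. This leaves at most $m_1m_2$ choices.

Suppose they form a triangle $uvt$. Up to colours, $P$ is the red cycle $uvbta$. In $G'$, the edge $uv$ is blue and $ut,vt$ are red. This forces $a$ into the part of $u$ and $b$ into the part of $v$, so there are at most $m_1m_2$ choices. We charge them to the pair $uv,ut$. That pair is not charged by a star, because $vt$ is funky.

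Finally, a random transversal through one funky edge contains a given second one with probability at most $1/m_5$, and at most $1/m_5^2$ if the two are disjoint. Two terms of inclusion--exclusion give \eqref{M}.
\end{proof}

\begin{lem}\label{move}
If $G'$ is an $n$-vertex blow-up of $C_5$ with $D=m_1-m_5\ge2$, then
\[
\ex(n)-N(G')\ge D\bigl(\tfrac12m_2m_3m_4-(m_1/5)^3\bigr).
\]
\end{lem}

\begin{proof}
We have $N(G')\le\prod m_i+\sum\ex(m_i)$. Compare $G'$ with the blow-up that has sizes $m_1-1,m_2,m_3,m_4,m_5+1$ and extremal graphs in its parts. The product grows by $(D-1)m_2m_3m_4\ge\frac D2m_2m_3m_4$.

If $m_1\le4$, there is nothing more to check. Otherwise put $\gamma=\ex(m_1)/\binom{m_1}5$, and recall that $\ex(m)/\binom m5$ is non-increasing. Deleting a vertex in the fewest pentagons gives $\ex(m_1)-\ex(m_1-1)\le\gamma\binom{m_1-1}4$. Duplicating a vertex in the most pentagons gives $\ex(m_5+1)-\ex(m_5)\ge\gamma\binom{m_5-1}4$. So the sum decreases by at most $\gamma D\binom{m_1-2}3$, which is at most $D(m_1/5)^3$ by Lemma~\ref{weights}(i).
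\end{proof}

From now on, $G$ is an extremal graph on $n\ge6$ vertices; smaller $n$ are trivial. Case~\ref{small} settles $n\le10$. Cases~\ref{medium} and~\ref{large} show that for $n\ge 11$ the graph $G$ is a blow-up with $m_1\le n/2$, and Claim~\ref{balance} then shows that it is balanced.

\begin{case}\label{small}
$6\le n\le10$.
\end{case}

Here $N(G)\ge p(n)=2^{n-5}$. Observe that a vertex completes at most one $P_4$ of any given pentagon, since the classes are disjoint.

Suppose that $G-w$ is a blow-up with parts of size at most $3$. By (A), each of its induced $P_4$'s lies in a transversal. So $w$ lies in at most $N(G-w)$ pentagons. In case of equality, $w$ belongs to a class of every transversal. By \eqref{gap}, the index of this class does not change when one vertex of the transversal is replaced, so $G$ is a blow-up. In particular, if some $G-w$ is a balanced blow-up, then $G$ is a blow-up with $2^{n-5}$ pentagons, and it is balanced.

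We use induction and the identity $\sum_wN(G-w)=(n-5)N(G)$. For $n\in\{6,7,9,10\}$, the identity shows that some $G-w$ has $2^{n-6}$ pentagons and is thus extremal. For $n=8$, either the same holds, or $N(G)=8$ and every $G-w$ has exactly three pentagons. Two situations remain.

\emph{Suppose $n=8$ and every $G-w$ has exactly three pentagons.} Then each vertex lies in exactly five. Take the pentagon $P$ from Lemma~\ref{weights}(ii).

If $P$ has two strays $z,z'$ of the last type, then $G-z-z'$ is a blow-up with two pentagons, and $z$ is a stray of both. This gives $N(G-z')=2$, a contradiction. So for some $w\notin P$, the classes of $P$ cover $G-w$. They span a funky edge, as otherwise $w$ would lie in at most three pentagons.

Up to colours, then, $P$ is the red cycle $uabvt$, the classes of size two are $\{a,a'\}$ and $\{b,b'\}$, and $a'b'$ is blue. An induced $P_4$ in $G-w$ that does not contain both $a'$ and $b'$ lies in one of the three pentagons of $G-w$. So $w$ completes at least two paths that contain both. These paths are
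\begin{center}
\begin{tabular}{ll}
$a'uab'$ if $aa'$ is blue, & $vb'aa'$ if $aa'$ is red,\\
$a'bvb'$ if $bb'$ is blue, & $ua'bb'$ if $bb'$ is red,
\end{tabular}
\end{center}
and $a'bab'$ if both $aa'$ and $bb'$ are blue.

If $aa'$ is red, there are only two such paths, and $b'$ is an end of exactly one of them, so $w$ cannot complete both. Hence $aa'$ is blue, and by symmetry so is $bb'$. Completing any two of the three paths makes $w$ red to $a',b'$ and blue to $a$, $b$ and at least one of $u,v$. Then $w$ is a stray of $P$. To lie in five pentagons, $w$ must complete all three paths and belong to a class of $ua'bvt$. So its red neighbours are exactly $a',b',t$. Thus $G$ is the cycle $wa'bvtuab'$ with its four long diagonals, which is the M\"obius ladder. It does have eight pentagons.

\emph{Suppose $n=9$ and, up to colours, $G-w$ is the M\"obius ladder on $\mathbb Z_8$.} Its pentagons are $Q_i=\{i,\dots,i+4\}$. It has $48$ three-edge paths and four $4$-cycles, hence $32$ induced $P_4$'s. All of these lie in pentagons, because the pentagons contain $8\cdot5-8$ distinct ones.

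As $N(G)\ge16$, the vertex $w$ must complete one path in every $Q_i$, and no path shared by two of them. If $w$ is in the class of $j$ for $Q_i$, it follows that $j\ne i$. By \eqref{gap}, $w$ is then in the class of $j$ for $Q_{i+1}$. Repeating this, we eventually reach $i=j$, a contradiction.

\begin{case}\label{medium}
$11\le n\le180$.
\end{case}

Fix a pentagon satisfying \eqref{key}. Write $r$ for the residue of $n$ modulo $5$, and put $q=\lceil k\rceil$ and $I_0=r(5-r)/10$. For a partition of all $n$ vertices, $I-I_0$ is a non-negative integer.

\begin{claim}
The pentagon has no strays.
\end{claim}

\begin{proof}
The first term of \eqref{key} is concave in $y$. At $y=1$, $2$ and $n$ it equals $2.2k+1.4$, $4.4k+2$ and $k^2+9k$. By \eqref{delta} and the table, all three values exceed $\Delta$, except for the first when $n\in\{12,13\}$. In these two cases, $y=1$ forces $I\ge0.4$ and $I\ge0.6$, respectively. The left side of \eqref{key} is then at least $7.08$ and $7.72$, which again exceeds $\Delta$.
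\end{proof}

So the classes partition $V(G)$, and $I+\kappa F\le\Delta$. We use the notation of Lemma~\ref{funky} for this partition. By extremality, $M\le L$.

\begin{claim}
$F\le2$.
\end{claim}

\begin{proof}
Suppose $F\ge3$, and first let $n\le19$. Put $j=I-I_0$. Moving a vertex from a class larger than $q$ to the smallest class lowers $I$ by at least one, so $m_1+m_2\le2q+j$. By the AM--GM inequality,
\[
I+\kappa F\ge I_0+j+3+\frac{10.8(k-1)}{2q-2+j}\ge I_0+5-2q+2\sqrt{10.8(k-1)}=:\Lambda .
\]
The table shows that $\Lambda>\Delta$, a contradiction.

Now let $4\le k\le36$, and put $\eta=h/k$. From \eqref{sizes} we get $\kappa\ge2.8-0.9h/(k-1)\ge2.8-1.2\eta$. Hence \eqref{delta} gives
\[
k^2(\eta^2/2.4-0.0345)+8.4-3.6\eta\le7.02 .
\]
This fails for $\eta\ge0.3$. So $\eta<0.3$ and $\kappa\ge2.44$, and $F-1\le1.88+0.0142k^2<0.6k$.

By \eqref{sizes}, we have $m_5\ge0.7k$ and $m_3m_4m_5\ge0.7k^3$. Also $m_1m_2$, $m_1^2/4$ and $n-4$ are all at most $1.33k^2$. Lemma~\ref{funky} now yields
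\[
M\ge Fk^2\Bigl(0.7k-\frac{F-1}2\Bigr)>0.4Fk^3>1.33k^2\binom F2\ge L,
\]
a contradiction.
\end{proof}

\begin{claim}
$F=0$.
\end{claim}

\begin{proof}
If $F=1$, then $L=0<M$. So suppose $F=2$. The ends of funky edges lie in classes of size at least two, so $M\ge1.5\,m_3m_4m_5$. Also $L\le\max(m_1m_2,\,m_1^2/4,\,n-4)$.

If the partition is balanced, then $M\ge1.5(q-1)^3>q^2+2\ge L$, since $q\ge3$. So assume $D=m_1-m_5\ge2$.

As $m_1+m_2\le n-3$, we have $\kappa\ge1.72$ and $I\le\Delta-3.44$. This implies $I<(2k+1)^2/9.4$; for $n=13$, use that $I-0.6$ is an integer. By Cauchy--Schwarz,
\[
m_1-3m_4\le m_1-1.5(m_4+m_5)\le-2k+\sqrt{9.4I}<1,
\]
so $m_1\le3m_4$. Furthermore $m_4\ge2$, since otherwise the sizes are $3,3,3,1,1$, and $I=2.4$ is too large.

It follows that $m_1^2/4\le m_1m_2$ and $n-4\le2m_1+3m_2-6\le m_1m_2$. Hence $L\le m_1m_2$. On the other hand, $M\ge3m_4m_5\ge m_2m_5$, and Lemma~\ref{move} gives
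\[
\ex(n)-N(G')\ge(0.5-0.216)Dm_2m_3m_4>Dm_2 .
\]
Altogether, $\ex(n)-N(G)>Dm_2+m_2m_5-m_1m_2=0$, a contradiction.
\end{proof}

Thus $G$ is a blow-up. Since $I\le\Delta<1.4k^2$, \eqref{sizes} gives $m_1\le n/2$.

\begin{case}\label{large}
$n>180$.
\end{case}

Now $k>36$ and $\Delta\le0.04k^2$. Fix a pentagon satisfying \eqref{key}, with classes $X_i$ of sizes $x_i$. Since $y\le5k$, \eqref{key} gives $y\le0.2k$, so the coefficient of $y$ is at least $2.1k$. By \eqref{sizes}, $m_1+m_2\le2.31k$, so $\kappa\ge2.5$.

For the rest of this case, we measure numbers of vertices in units of $k$, the quantities $I$ and $F$ in units of $k^2$, and so on. Then
\begin{equation}\label{unit}
2.1y+I+2.5F\le0.04 .
\end{equation}
Write $x_i=1-y/5+\eps_i$. By \eqref{sizes}, $|\eps_i|\le0.253$, and the positive $\eps_i$ sum to at most $0.31$. So $0.74\le x_i\le1.26$, and $x_ix_j\le1.34$ for $i\ne j$.

\begin{claim}\label{role}
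Every vertex $v$ has an index $i$, its \emph{role}, with the following property. For $j\ne i$, let $\rho_j$ be the fraction of $X_j-v$ that is joined to $v$ in the colour opposite to $p_ip_j$. Then $\sum_{j\ne i}\rho_j<0.21$.
\end{claim}

\begin{proof}
Choose a random transversal of the sets $X_j-v$. Say that it is \emph{$i$-good} if, for each $j\neq i$, its $j$th vertex is joined to $v$ in the colour of $p_ip_j$. By (B), these five events are disjoint. Let $\pi_i$ be their probabilities, and put $\nu=1-\sum_i\pi_i$.

Let $K$ be the largest product of four of the sizes $|X_j-v|$. Each class contains at least $27$ vertices, and $\ln(1+t)\ge t-t^2$ for $t\ge-1/2$. Therefore
\[
K\ge\Bigl(\frac{26}{27}\prod_jx_j\Bigr)^{4/5}\ge0.968-0.81y-1.6I .
\]
If we recolour the edges at $v$ to match the class omitted from $K$, then $v$ lies in at least $K-1.34F$ pentagons. By extremality, it lies in at least that many in $G$.

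We now bound the number of pentagons $P\ni v$ from above. By (B), at most $4.63y$ of them contain a stray other than $v$, and at most $6.25F$ contain a funky edge not at $v$. In the others, by (A), $P-v$ meets four classes or lies in one class. The first kind number at most $(1-\nu)K$. For the second kind, choose two red and then two blue neighbours of $v$ in $X_j$, using (B). This gives at most $\sum_jx_j^4/128$ pentagons, and $\sum_j x_j^4\le5+7.1\sum_j\eps_j^2$. Comparing the two bounds,
\[
\nu K\le4.63y+7.59F+0.0391+0.111I .
\]
By \eqref{unit}, $4.77y+7.59F+0.39I\le0.122$. Together with the bound on $K$, this gives $\nu\le0.17$.

Choose $i$ with $\pi_i\ge0.83/5$, and put $\sigma=\sum_{j\ne i}\rho_j/(1-\rho_j)$. The probability that exactly one of the four conditions for being $i$-good fails is $\pi_i\sigma$. As in \eqref{gap}, such a transversal is good for no index. So $\pi_i\sigma\le0.17$, and in particular $\sigma<4/3$.

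By AM--GM, $\pi_i\ge(1+\sigma/4)^{-4}$. The function $\sigma(1+\sigma/4)^{-4}$ increases on $[0,4/3]$ and exceeds $0.17$ at $\sigma=0.21$. Hence $\sigma<0.21$.
\end{proof}

Partition $V(G)$ according to roles. By (B), a vertex of $X_i$ whose role is not $i$ meets at least $(2-0.21)\cdot0.74>1.32$ of the old funky edges. So the strays and the vertices that change class number at most $y+1.52F\le0.025$.

In the new partition, every vertex therefore meets at most $d=0.29$ funky edges, since $0.21\cdot1.26+0.025<d$. The total number $F'$ of funky edges is at most $F+0.025d<0.024$. The new sizes lie in $[0.72,1.28]$, and $h\le0.335$, so $m_3m_4m_5\ge0.66$.

A vertex with $s$ red and $t$ blue funky edges contributes at most $st+(s^2+t^2)/8\le\frac5{16}(s+t)^2$ to $a_1+a_2/4$. So Lemma~\ref{funky} gives
\begin{align*}
L&\le\Bigl(\tfrac58\cdot1.28^2\cdot0.29+2.5\cdot0.024\Bigr)F'\le0.36F',\\
M&\ge0.66\Bigl(1-\frac{0.29}{0.72}-\frac{0.012}{0.72^2}\Bigr)F'\ge0.37F'.
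\end{align*}
Since $M\le L$, we conclude that $F'=0$. Thus $G$ is a blow-up with $m_1\le n/2$. This ends Case~\ref{large}, and we return to ordinary units.

\begin{claim}\label{balance}
An extremal blow-up $G$ with $n\ge11$ and $m_1\le n/2$ is balanced.
\end{claim}

\begin{proof}
Otherwise, Lemma~\ref{move} gives $m_2m_3m_4\le2(m_1/5)^3$. By Lemma~\ref{weights}(i),
\[
N(G)\le m_1(m_2m_3m_4)^{4/3}+\frac{nm_1^4}{2500}<0.4k^5+0.08k^5<p(n),
\]
a contradiction.
\end{proof}

It remains to prove the last sentence of Theorem~\ref{main}. Complete graphs are clearly fractalizers, and the property is preserved by complementation. Two vertices are \emph{twins} if they form a module.

\begin{claim}
No graph $H$ on five vertices other than $K_5$ and $\overline K_5$ is a fractalizer.
\end{claim}

\begin{proof}
Suppose first that $H$ has no twins. Then it contains an induced $P_4$. Considering the fifth vertex shows that, up to complementation, $H$ is $C_5$, $P_5$, the bull or $P_4+K_1$. The M\"obius ladder has no twins, so it is not a balanced blow-up, and $C_5$ is excluded. For the other three graphs, a six-vertex blow-up contains only two copies of $H$. But $C_6$, the net and $C_5+K_1$ contain six, three and five copies, respectively.

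So we may assume that $H$ has non-adjacent twins $b,b'$. Let $G$ be the iterated balanced blow-up of $H$ on $n=5^j$ vertices, with $j$ large. Let $B$ be the five-vertex module reached by always descending into the part for $b$. We improve $G$ by changing $G[B]\cong H$.

A copy of $H$ meets $B$ in a module of $H$. So the number of copies is
\[
c_0+c_1e+c_2(10-e)+\sum_Tc_Tn_T+O(n).
\]
Here $e$ is the number of edges in $B$, and $n_T$ is the number of induced copies in $B$ of the three-vertex graph $T$. The coefficients do not depend on $G[B]$. They satisfy $c_2\ge(n/5)^3$ and $c_T=O(n^2)$.

If $H$ has no adjacent twins, then $c_1=0$, and deleting an edge of $B$ is an improvement. Otherwise, $H$ has two disjoint pairs of twins, one of each kind. Up to complementation, $H$ is then one of the following, each of which has non-adjacent twins.
\begin{itemize}
\item $H=K_3+2K_1$. No edge leaves $B$, so again $c_1=0$.
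\item $H=K_2+3K_1$. No edge leaves $B$, so $c_1$ and $c_2$ count the triples outside $B$ with no edge and with exactly one edge. The edge density of $G$ tends to $1/10$, so $c_1-c_2\ge(0.4-o(1))\binom n3$. Adding an edge in $B$ is an improvement.
\item $H=K_2+P_3$, or $H=K_1+K_4^-$, where $K_4^-$ is $K_4$ minus an edge. Every three-vertex module of $H$ induces $P_3$, so $c_T=0$ for $T\ne P_3$, while $c_{P_3}\ge(n/5)^2$. Replace $G[B]$ by $K_{1,3}+K_1$ or by $C_5$, respectively. This preserves $e$ and increases $n_{P_3}$.\qedhere
\end{itemize}
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Proof of Lemma~\ref{weights}}\label{sec:weights}

Let $(u,v)$ be an ordered pair of vertices of a pentagon $P$. By (B), we can name the other vertices $c,a,b$ as follows. The vertex $c$ is joined to both $u$ and $v$ in the colour opposite to $uv$, and $a$ is the vertex for which $ua$ has the colour of $uv$. Let
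\begin{itemize}
\item $\gamma$ be the number of vertices joined to $u,v$ in the same way as $c$,
\item $\alpha$ be the number of vertices joined to $u,v,c$ in the same way as $a$,
\item $\beta$ be the number of vertices joined to $u,v,c,a$ in the same way as $b$.
\end{itemize}
Starting from $(u,v)$, choose $c$, $a$ and $b$ in turn, each uniformly among the vertices joined to the earlier ones in the required way. We obtain $P$ with probability $1/(\gamma\alpha\beta)$. Let $W(P)$ be the sum of these probabilities over the $20$ ordered pairs in $P$. Then
\begin{equation}\label{total}
\sum_PW(P)\le n(n-1).
\end{equation}

Let $S(P)$ be the sum of $\gamma+\alpha+\beta$ over the same $20$ pairs. As $(u,v)$ runs through the ordered pairs of $P$, so does $(a,b)$. The contribution of a vertex to $S(P)$ can now be read from the table of types. A member of a class, including a vertex of $P$, contributes $4+4+4=12$. Strays of the three types contribute $6+2=8$, $4+2=6$ and $10$, respectively.

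Thus $S(P)\le12n$, and AM--GM gives $W(P)\ge20(5/n)^3$. With \eqref{total}, this proves (i).

For (ii), \eqref{total} yields a pentagon with $W(P)\le7$. Positive integers with sum $\ell$ satisfy $1/(\gamma\alpha\beta)\ge2^{3-\ell}\ge(6-\ell)/4$. Hence $7\ge(120-S(P))/4$, that is, $S(P)\ge92$. Each stray lowers $S(P)$ from $96$ by $4$, $6$ or $2$, according to its type. So there is at most one stray, or there are two of the last type. \qed

\section{Further Directions}

Theorem~\ref{flag} enters only through \eqref{avg}. A proof of \eqref{avg} by hand, for extremal graphs, would therefore make the whole argument free of computers.

Lemma~\ref{weights}(i) bounds the inducibility of $C_5$ by $0.048$, which is within a factor $5/4$ of the truth. In a blow-up, this factor is lost in the first step, when $u$ and $v$ fall into the same part. We do not know how to recover it in a general graph.

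\end{document}
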